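# Partial Awareness over Arbitrary Vocabularies

Claude

*Autonomous unpublished manuscript*

## Abstract

In Halpern and Piermont's logic of partial awareness, an agent can be aware of a concept while unaware of the properties that define it. Their theorems on axiomatization, complexity, and contracts each carry a cardinality hypothesis. We determine what holds without these hypotheses. We give a sound and complete axiomatization for every vocabulary, finite or infinite, and repair two unsound principles of the original system. We show that validity is complete for PSPACE, coNEXPTIME, Tower, or the r.e. sets, and say exactly when each case occurs. We then characterize the preferences that guarantee an efficient and acceptable contract, allowing any number of agents, unequal awareness, and infinite information sets.

## 1 Introduction

Logics of awareness separate what an agent can think about from what she knows (Fagin and Halpern 1988; Heifetz, Meier, and Schipper 2006). Halpern and Rêgo (2009; 2013) (HR from now on) added quantifiers and state-dependent languages, so that an agent can wonder whether there is something that she has missed. Halpern and Piermont (2019) (HP from now on) added objects, properties, and concepts, so that she can also be aware of something in part.

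HP state three theorems. Their axiom system is sound and complete if there are infinitely many predicates. Validity is r.e.-complete if there are at least two. Two agents with the same awareness and finite information sets can write an efficient contract that both accept.

These hypotheses matter. Consider a buyer choosing a computer, and suppose that the vocabulary has just two properties, *fast* and *quiet*. At a state where both can be mentioned, if she is aware of every property, then she knows that she is. At a state where only *fast* can be mentioned, she may be aware of every property without knowing it, since she may consider a richer state possible. So the sentence "if she is aware of every property, then she knows this" is not valid. Yet it is validly implied by any tautology that mentions both properties. Thus modus ponens does not preserve validity, and no system that contains it can be sound and complete here. HR noticed that finite vocabularies cause trouble for modus ponens, and they too assumed an infinite one.

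We strengthen all three theorems.

- **Axiomatization.** We remove the hypothesis that there are infinitely many predicates. The finite case requires a restriction on modus ponens and one new rule. The infinite case also needs a new proof, because HP's system is unsound as stated.
- **Complexity.** We find the exact complexity of validity for every vocabulary and every number of agents. HP's lower bound tacitly requires infinitely many objects. With finitely many, the logic can be decidable.
- **Contracts.** We replace equal awareness and finite information sets by a single weaker condition, and show that this condition is necessary for a guarantee that covers all models.

Our canonical model follows Thomason (1970) and HR. The undecidability proofs use the coding of Kripke (1962), whose one-predicate form is known for first-order modal logics (see Rybakov 2025). HR (2009) proved undecidability with two agents in a related logic, whose quantifiers also range over modal formulas. We code many letters by chains of states as in Halpern (1995). The nonelementary lower bound uses iterated accumulation points, as in the point types of Flum and Ziegler (1980). Proofs are given in Sections 6–8.

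## 2 The logic of partial awareness

In this section, we recall HP's logic and fix notation.

### 2.1 Syntax

There are $n\ge1$ agents. A *vocabulary* consists of countable sets $\mathcal O\neq\emptyset$ of object names, $\mathcal P\neq\emptyset$ of unary predicates, and $\mathcal C$ of concepts. A *symbol* is a predicate or a concept. There are infinitely many object variables $x,y,\dots$ and predicate variables $X,Y,\dots$. An atomic formula applies a symbol or predicate variable to a name or object variable. The language $\mathcal L(\mathcal O,\mathcal P,\mathcal C)$ is obtained by closing under $\neg$, $\wedge$, $\forall x$, $\forall X$, $A_i$, and $K_i$.

A *term* is built from predicates and predicate variables using $\neg$ and $\wedge$. Terms are applied to objects in the obvious way. For $L\subseteq\mathcal P$, let $B(L)$ be the set of terms built from $L$.

Let $\mathrm{pr}(\varphi)$ be the set of predicates in $\varphi$, and let $\mathrm{voc}(\varphi)$ be the set of its symbols and free predicate variables. The *depth* of $\varphi$ is the nesting depth of its $K_i$ operators. We fix $d_0\in\mathcal O$ and write $A_i\beta$ for $A_i\beta(d_0)$. We write $\Diamond_i\varphi$ for $A_i\varphi\wedge\neg K_i\neg\varphi$, and $\top$ for a fixed tautological sentence without symbols.

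### 2.2 Semantics

A model has a set of states and, for each agent $i$, a partition of the states into *cells* $\mathcal K_i(\omega)$. Each state $\omega$ has:

- a language $\Phi(\omega)\subseteq\mathcal P\cup\mathcal C$, with $\mathcal P_\omega=\Phi(\omega)\cap\mathcal P$ nonempty;
- awareness sets $\mathcal A_i(\omega)\subseteq\Phi(\omega)$, where $\mathcal A_i$ is constant on each cell of $i$;
- an extension, which is a subset of $\mathcal O$, for each predicate in $\Phi(\omega)$;
- a definition in $B(\mathcal P_\omega)$ for each concept in $\Phi(\omega)$, which gives the concept its extension.

Nonemptiness of the language is explicit in HR (2013). HP need it too, since their system proves $\exists X\,\top$.

A sentence $\varphi$ is *defined* at $\omega$ if $\mathrm{voc}(\varphi)\subseteq\Phi(\omega)$. Only defined sentences can be true. For these, atoms and connectives behave classically, and:

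- $\forall x\theta$ is true if $\theta[x/d]$ is true for all $d\in\mathcal O$;
- $\forall X\theta$ is true if $\theta[X/\beta]$ is true for all $\beta\in B(\mathcal P_\omega)$;
- $A_i\theta$ is true if $\mathrm{voc}(\theta)\subseteq\mathcal A_i(\omega)$;
- $K_i\theta$ is true if $A_i\theta$ is true and $\theta$ is true throughout $\mathcal K_i(\omega)$.

A sentence is *valid* if it is true wherever it is defined, in every model. A formula is valid if its universal closure is. By *structural induction* we mean induction on the number of predicate quantifiers, with a subinduction on length.

Structural induction gives two facts that we use freely. First, adding a concept to the languages of states, with arbitrary definitions and no change in awareness, does not affect sentences that were already defined. So in studying validity we may assume that $\mathcal C\subseteq\Phi(\omega)$ everywhere. Second, terms with the same predicates and the same truth table are interchangeable. For finite nonempty $L$, let $R(L)\subseteq B(L)$ be a finite set containing one term from each such class.

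## 3 Contracts and finite descriptions

Agent $i$ has a utility $U_{i,\omega}(d)$ for each object at each state. She also has a finite nonempty endowment $\mathit{End}_i$. The endowments are disjoint, and their union is $E$. An *allocation* gives the agents distinct objects of $E$, one each.

Let $\tau_\omega(d)$ be the set of symbols that are true of $d$ at $\omega$. HP's assumptions A1, A2, and A3 say that $U_{i,\omega}(d)$ is a function of $\tau_\omega(d)\cap\mathcal P$, of $\tau_\omega(d)\cap\mathcal A_i(\omega)$, and of $\tau_\omega(d)\cap\mathcal A_i(\omega)\cap\mathcal P$, respectively.

A *contract* assigns an allocation to each of finitely many *clauses*, which are mutually exclusive and exhaustive sentences. Its outcome at a state is the allocation of the clause that is true there. A contract is:

- *$\omega$-articulable* if every agent is aware of every clause at $\omega$;
- *$\omega$-efficient* if its outcome at $\omega$ admits no Pareto improvement;
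- *individually rational for $i$ at $\omega$* if $i$ values her object there at least as much as each object of $\mathit{End}_i$;
- *$\omega$-acceptable for $i$* if it is individually rational for $i$ throughout $\mathcal K_i(\omega)$.

Say that a set $F$ of symbols *determines $U_i$ on* a set $W$ of states if, for $\omega\in W$ and $d\in E$, the value $U_{i,\omega}(d)$ is a function of $\tau_\omega(d)\cap F$.

**Theorem 3.1.** *Let $V_1,\dots,V_n$ be sets of symbols, and let $V=\bigcap_iV_i$.*

*(a) In any model, let $W_i$ be a set of states at which $i$'s awareness is $V_i$. Suppose that a finite $F\subseteq V$ determines $U_i$ on $W_i$ for each $i$. Then some contract is individually rational for each $i$ throughout $W_i$ and efficient throughout $\bigcap_iW_i$. Its clauses can be taken to be conjunctions of literals about $F$ and $E$.*

*(b) Conversely, let $u_i:2^{V_i}\to\mathbb R$ be given for each $i$. Suppose that there is no finite $F\subseteq V$ such that every $u_i(s)$ is a function of $s\cap F$. Then there are endowments and a model, over a suitably enlarged vocabulary, such that:*

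- *$\mathcal A_i(\omega)=V_i$ and $U_{i,\omega}(d)=u_i(\tau_\omega(d)\cap V_i)$ at all states;*
- *A1 and A2 hold;*
- *at no state $\omega$ is an $\omega$-articulable contract $\omega$-acceptable for all agents.*

To recover HP's theorem, suppose that $V_1=V_2=V$, that A2 holds, and that the $W_i$ are finite. Only finitely many sets $\tau_\omega(d)\cap V$ then occur, and a finite $F$ that separates them determines the utilities. Under A3, we can take $F\subseteq\mathcal P$. The choice $W_i=\mathcal K_i(\omega^*)$ gives their part (a). The choice $W_i=\mathcal K_1(\omega^*)\cup\mathcal K_2(\omega^*)$ gives what their proof establishes for parts (b) and (c), namely efficiency and individual rationality throughout that set.

Part (a) does not use A1. Under A2, it also applies to arbitrary information sets whenever the agents share a finite awareness set. Part (b) shows that finiteness cannot simply be dropped, even if contracts use quantifiers, concepts, and knowledge operators. Agents who are aware of $P_1,P_2,\dots$ and have $u(s)=\sum_{P_k\in s}2^{-k}$ already provide a counterexample.

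## 4 Axiomatization and complexity

HP's system AX has two unsound principles.

**Example 4.1.** AX allows a predicate variable to be instantiated by a concept, so it contains $\forall X\neg A_1X\Rightarrow\neg A_1C$. This is false at a state where agent 1 is aware of $C$ but of no predicate, which is the simplest case of partial awareness.

AX also allows generalization on an object name when $\mathcal O$ is finite. For $\mathcal O=\{a,b\}$ it proves $P(a)\wedge P(b)\Rightarrow\forall yP(y)$. Generalizing on $a$ and instantiating by $b$ gives $P(b)\Rightarrow\forall yP(y)$, which is not valid. ∎

Consider instead the following system, which we call AX⁺. Derivations may contain free variables, and $v,v'$ denote variables of the same sort.

**Axioms:**

- **Prop.** All instances of propositional tautologies.
- **AGP.** $A_i\varphi\Leftrightarrow\bigwedge_{s\in\mathrm{voc}(\varphi)}A_is$.
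- **KA.** $A_i\varphi\Rightarrow K_iA_i\varphi$.
- **K.** $K_i\varphi\wedge K_i(\varphi\Rightarrow\psi)\Rightarrow K_i\psi$.
- **T.** $K_i\varphi\Rightarrow\varphi$.
- **4.** $K_i\varphi\Rightarrow K_iK_i\varphi$.
- **5.** $\neg K_i\varphi\wedge A_i\varphi\Rightarrow K_i\neg K_i\varphi$.
- **A0.** $K_i\varphi\Rightarrow A_i\varphi$.
- **Con.** $\exists X\forall x(C(x)\Leftrightarrow X(x))$.
- **Inst.** $\forall v\varphi\Rightarrow\varphi[v/t]$, where $t$ is substitutable for $v$. Here $t$ is a name or object variable if $v$ is an object variable, and a term otherwise.
- **Barcan$_x$.** $\forall xK_i\varphi\Rightarrow K_i\forall x\varphi$.
- **Barcan$_X$.** $A_i\forall X\varphi\wedge\forall X(A_iX\Rightarrow K_i\varphi)\Rightarrow K_i\forall X(A_iX\Rightarrow\varphi)$.
- **Fin$_x$** (if $\mathcal O$ is finite). $\bigwedge_{d\in\mathcal O}\varphi[x/d]\Rightarrow\forall x\varphi$.

**Rules of inference:**

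- **MP.** From $\varphi$ and $\varphi\Rightarrow\psi$ infer $\psi$, provided that $\mathrm{pr}(\varphi)\subseteq\mathrm{pr}(\psi)$.
- **Gen$_K$.** From $\varphi$ infer $A_i\varphi\Rightarrow K_i\varphi$.
- **Gen$_\forall$.** From $\psi\Rightarrow\varphi[v/v']$ infer $\psi\Rightarrow\forall v\varphi$, provided that $v'$ does not occur in the conclusion.
- **Fin$_X$** (if $\mathcal P$ is finite). From $\varepsilon_L\Rightarrow\varphi$ for every nonempty $L$ with $\mathrm{pr}(\varphi)\subseteq L\subseteq\mathcal P$, infer $\varphi$. Here each $\varepsilon_L$ is any formula of the form
$$\bigwedge_{\beta\in R(L)}\theta_L[X/\beta]\Rightarrow\forall X\theta_L,\qquad\text{with }\mathrm{pr}(\theta_L)\subseteq L.$$

The rule Fin$_X$ has finitely many premises. It is reasoning by cases on the predicates of the current state: if these are exactly $L$, then a predicate quantifier is a finite conjunction.

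**Theorem 4.1.** *For every vocabulary and every $n\geq 1$, a sentence is valid if and only if it is provable in AX⁺.*

For complexity, we treat the vocabulary and $n$ as fixed. Tower is the class of problems decidable in time bounded by a tower of exponentials of elementary height, and completeness for it is under elementary reductions (Schmitz 2016).

**Theorem 4.2.** *The validity problem is:*

*(a) PSPACE-complete if $\mathcal O$, $\mathcal P$, and $\mathcal C$ are finite and $n=1$;*

*(b) coNEXPTIME-complete if $\mathcal O$ and $\mathcal P$ are finite, and either $\mathcal C$ is infinite or $n\ge2$;*

*(c) Tower-complete, and so decidable but not elementary, if $\mathcal P$ is infinite and $|\mathcal O|=n=1$;*

*(d) r.e.-complete in all other cases.*

With infinitely many objects, one predicate is thus enough for undecidability. With finitely many, HP's hypothesis $|\mathcal P|\ge2$ is not.

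## 5 Conclusion

The logic of partial awareness has a finitary complete axiomatization over every vocabulary, and its complexity falls into exactly four cases. A contract is guaranteed exactly when preferences have a finite description in the language that the agents share. Like HP, we have assumed that knowledge is partitional. It would be interesting to know how the classification changes for belief.

## 6 More on contracts

**Proof of Theorem 3.1.** For (a), we adapt HP's maximization argument. Choose $v_i:2^F\to\mathbb R$ such that $U_{i,\omega}(d)=v_i(\tau_\omega(d)\cap F)$ for $\omega\in W_i$ and $d\in E$. For each $f:E\to2^F$, take as a clause the conjunction of literals saying that the symbols of $F$ true of each $d\in E$ are exactly $f(d)$. These clauses are mutually exclusive and exhaustive.

Call an allocation $a$ *admissible for $f$* if $v_i(f(a_i))\ge v_i(f(d))$ for all $i$ and all $d\in\mathit{End}_i$. One exists, since each agent can keep her best object. Assign to the clause for $f$ an admissible allocation that maximizes $\sum_iv_i(f(a_i))$. Admissibility gives individual rationality for $i$ on $W_i$. At a state of $\bigcap_iW_i$, a Pareto improvement would be admissible and would have a larger sum, so there is none.

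For (b), some $u_i$, say $u_1$, is determined by no finite subset of $V$, since otherwise we could take the union of $n$ such subsets. Let $\mathit{End}_1=\{b,b'\}$, give every other agent one object, and let $\mathcal O=E$. Put $V'=\bigcup_iV_i$. For each concept $C\in V'$, add a new predicate $Q_C$, and define $C$ as $Q_C$ at all states.

The states are all functions $g:E\to2^{V'}$, and they form a single cell for each agent. At $g$, a predicate $P\in V'$ is true of $d$ iff $P\in g(d)$, and $Q_C$ is true of $d$ iff $C\in g(d)$. Awareness and utilities are as in the statement. Then A2 holds. So does A1, because the predicates true of $d$ determine $g(d)$.

For $D\subseteq V'$, let $g^D(d)$ be the symmetric difference $g(d)\triangle D$. Let $\varphi^D$ be obtained from $\varphi$ by negating each atom whose symbol is in $D$ or is $Q_C$ with $C\in D$. By structural induction, $\varphi$ is true at $g^D$ iff $\varphi^D$ is true at $g$. The modal cases hold because $\varphi^D$ has the same symbols as $\varphi$ and $g\mapsto g^D$ permutes the states. The case of $\forall X$ holds because $\beta\mapsto\beta^D$ permutes the terms, up to double negation.

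Now take an articulable contract, and let $F\subseteq V$ be the finite set of symbols in its clauses. There are $s,t\subseteq V_1$ with $s\cap F=t\cap F$ and $u_1(s)>u_1(t)$. Let $D=s\triangle t$, and let $g$ send $b$ to $s$ and every other object to $t$. Since $D\cap F=\emptyset$, the same clause is true at $g$ and at $g^D$.

Individual rationality at $g$ requires agent 1 to receive $b$. At $g^D$, she values $b$ at $u_1(t)$ and $b'$ at $u_1(s)$, so it requires her not to receive $b$. Hence the contract is not acceptable for her. ∎

## 7 More on the axiom system

We prove Theorem 4.1 in three steps: soundness, completeness for infinite $\mathcal P$, and a reduction of the finite case to the infinite one.

### 7.1 Soundness

Assume that all concepts are in every state's language. A formula is valid iff, at each state $\omega$ whose language contains its symbols, it becomes true under every substitution of names and members of $B(\mathcal P_\omega)$ for its free variables.

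The modal axioms and Gen$_K$ are sound because awareness is constant on a cell, so that a sentence of which $i$ is aware is defined throughout her cell. For Barcan$_X$, a term of which $i$ is aware at $\omega'\in\mathcal K_i(\omega)$ is also a term at $\omega$ of which she is aware, so the antecedent applies to it. Con holds because every concept has a definition. Prop, AGP, Inst, Fin$_x$, and Gen$_\forall$ are immediate.

For MP, the side condition ensures that the symbols of $\varphi$ are in the language wherever those of $\psi$ are. Any additional free variables can be given arbitrary values, since $\mathcal P_\omega\ne\emptyset$. For Fin$_X$ at $\omega$, use the premise with $L=\mathcal P_\omega$. Its antecedent $\varepsilon_L$ is defined and true at $\omega$.

### 7.2 Infinitely many predicates

Call a sentence of $\mathcal L(\mathcal O,\mathcal P,\mathcal C)$ *generically valid* if it is valid over $(\mathcal O,\mathcal P',\mathcal C)$ for a countably infinite $\mathcal P'\supseteq\mathcal P$. By renaming, the choice of $\mathcal P'$ does not matter. If $\mathcal P$ is infinite, this is just validity.

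**Proposition 7.1.** *For every $\mathcal P$, every generically valid sentence is provable without Fin$_X$.*

The idea is to let free variables play the role of predicates. Set aside an infinite and co-infinite set of variables of each sort, none occurring in the given sentence, and call them *parameters*. Let $\Pi$ be the set of predicate parameters. Let $D=\mathcal O$ if $\mathcal O$ is finite, and otherwise let $D$ consist of $\mathcal O$ and the object parameters.

For $\Sigma\subseteq\Pi\cup\mathcal C$, a *$\Sigma$-sentence* is a sentence of $\mathcal L(D,\Pi,\mathcal C)$ with symbols in $\Sigma$ and with no parameter bound. As formulas of the original language, these contain no predicates. MP is therefore unrestricted, and ordinary propositional and quantifier reasoning is available. We write $T\vdash\chi$ if some finite conjunction of members of $T$ provably implies $\chi$.

A *world* is a pair $(\Sigma,\Gamma)$, where $\Pi\setminus\Sigma$ is infinite and $\Gamma$ is a maximal consistent set of $\Sigma$-sentences that has witnesses:

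- if $\neg\forall x\theta\in\Gamma$, then $\neg\theta[x/d]\in\Gamma$ for some $d\in D$;
- if $\neg\forall X\theta\in\Gamma$, then $\neg\theta[X/P]\in\Gamma$ for some $P\in\Sigma\cap\Pi$.

Since $\neg\forall X(X(d_0)\wedge\neg X(d_0))$ is provable, $\Sigma\cap\Pi$ is nonempty. Every consistent sentence belongs to a world, by the usual Henkin construction with fresh parameters as witnesses. When $\mathcal O$ is finite, Fin$_x$ supplies the object witnesses.

Put $\mathcal A_i(\Gamma)=\{s\in\Sigma:A_is\in\Gamma\}$. Two worlds are in the same cell of $i$ if they have the same $\mathcal A_i$ and contain the same sentences of the form $K_i\chi$.

**Lemma 7.1.** *If a world $(\Sigma,\Gamma)$ contains $A_i\varphi$ and $\neg K_i\varphi$, then some world in the same cell of $i$ contains $\neg\varphi$.*

*Proof.* Let $J=\mathcal A_i(\Gamma)$ and $T=\{\chi:K_i\chi\in\Gamma\}$. By A0 and AGP, $T$ consists of $J$-sentences. By Gen$_K$, AGP, and K, every $J$-sentence $\chi$ with $T\vdash\chi$ is in $T$. In particular, $T\cup\{\neg\varphi\}$ is consistent. For $J$-sentences $\forall x\theta$ and $\forall X\theta$, we have:

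1. if $\theta[x/d]\in T$ for all $d\in D$, then $\forall x\theta\in T$;
2. if $\theta[X/P]\in T$ for all $P\in J\cap\Pi$, then $\forall X(A_iX\Rightarrow\theta)\in T$.

Indeed, the witness conditions put $\forall xK_i\theta$, respectively $\forall X(A_iX\Rightarrow K_i\theta)$, in $\Gamma$, and the Barcan axioms apply.

Choose an infinite $N\subseteq\Pi\setminus J$ such that $\Pi\setminus(J\cup N)$ is infinite. We build in stages a finite set $F\subseteq N$ and a finite conjunction $\gamma$ of $(J\cup F)$-sentences. We keep $\gamma$ consistent with $T$, and keep $\neg A_iQ$ as a conjunct for each $Q\in F$. Start with $F=\emptyset$ and $\gamma=\neg\varphi$. At each stage, take a $(J\cup F)$-sentence and add it or its negation to $\gamma$, preserving consistency. Arrange that every sentence of the eventual vocabulary is taken at some stage.

Whenever $\neg\forall v\theta$ has been added, we also add a witness. Let $\theta^*$ be obtained from $\gamma\Rightarrow\theta$ by replacing the members of $F$ by new variables and quantifying these universally. No member of $F$ occurs in $T$. Hence, for $t$ in $D$ or in $J\cap\Pi$, if $T\vdash\gamma\Rightarrow\theta[v/t]$, then $\theta^*[v/t]\in T$.

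Suppose that $v$ is an object variable and that no $\neg\theta[v/d]$ can be added consistently. Then (1) gives $\forall v\theta^*\in T$, so $T\vdash\gamma\Rightarrow\forall v\theta$. This contradicts the consistency of $\gamma$ with $T$.

Suppose that $v$ is a predicate variable and that no $\neg\theta[v/P]$ with $P\in J\cap\Pi$ can be added. Then (2) gives $T\vdash\gamma\Rightarrow\forall v(A_iv\Rightarrow\theta)$. Take $Q\in N\setminus F$. By Gen$_\forall$, we can consistently add $\neg\theta[v/Q]$, and together with $T$ and $\gamma$ this implies $\neg A_iQ$. Add both sentences to $\gamma$, and add $Q$ to $F$.

In the limit we obtain a world $(\Sigma',\Delta)$ with $T\cup\{\neg\varphi\}\subseteq\Delta$, where $\Sigma'$ is the union of $J$ and the sets $F$. By KA and the conjuncts $\neg A_iQ$, we have $\mathcal A_i(\Delta)=J$. So a sentence $K_i\chi$ in either world is a $J$-sentence. For such a sentence, axioms 4 and 5 put $K_i\chi$ or $\neg K_i\chi$ in $T$, according as $K_i\chi$ is or is not in $\Gamma$. The two worlds are therefore in the same cell. ∎

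*Proof of Proposition 7.1.* The worlds form a model over $(D,\Pi,\mathcal C)$. At $(\Sigma,\Gamma)$, the language is $\Sigma$ and the extension of $P$ is $\{d:P(d)\in\Gamma\}$. A concept $C$ is defined as some $P$ with $\forall x(C(x)\Leftrightarrow P(x))\in\Gamma$. Such a $P$ exists by Con and the witness condition.

By structural induction, a $\Sigma$-sentence is true at $(\Sigma,\Gamma)$ iff it is in $\Gamma$. For quantifiers, use Inst and the witnesses. For $A_i$, use AGP. For $K_i$, use A0 and T in one direction and Lemma 7.1 in the other.

Let $\varphi$ be generically valid, and let $\varphi'$ result from replacing its predicates by distinct parameters. There are bijections $D\to\mathcal O$ and $\Pi\to\mathcal P'$ that send $\varphi'$ to $\varphi$. So $\varphi'$ is true wherever it is defined in this model. Hence $\neg\varphi'$ belongs to no world, and $\varphi'$ is provable.

Generalize on the parameters of $\varphi'$, and then restore the predicates one at a time by Inst and MP. No step loses a predicate, so these uses of MP are allowed. ∎

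### 7.3 Finitely many predicates

Let $|\mathcal P|=m<\infty$. We construct sentences which say that every nearby state appears to have at most $m$ predicates. For terms $\alpha$ and $\beta$, define

$$\begin{aligned}
\alpha\equiv_0\beta&:=\forall x(\alpha(x)\Leftrightarrow\beta(x))\wedge\bigwedge_i(A_i\alpha\Leftrightarrow A_i\beta),\\
\alpha\equiv_{k+1}\beta&:=(\alpha\equiv_0\beta)\wedge\bigwedge_i\big(A_i\alpha\Rightarrow K_i(\alpha\equiv_k\beta)\big).
\end{aligned}$$

The formula $\alpha\equiv_k\beta$ has depth $k$, and $\beta\equiv_k\beta$ is generically valid.

**Lemma 7.2.** *Suppose that $\alpha\equiv_k\beta$ is true at $\omega$. Let $\theta$ have depth at most $k$, symbols in $\Phi(\omega)$, and no free variable other than $X$. Then $\theta[X/\alpha]$ and $\theta[X/\beta]$ have the same truth value at $\omega$.*

*Proof.* Use structural induction, for all $k$ and $\omega$ at once. Atoms and $A_i$ are handled by $\alpha\equiv_0\beta$. Connectives and quantifiers are immediate.

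Consider $K_i\theta'$ with $X$ free in $\theta'$. Agent $i$ is aware of both instances or of neither. If she is aware of neither, both are false. If she is aware of both, then she is aware of $\alpha$. So $\alpha\equiv_{k-1}\beta$ holds throughout her cell, and the induction hypothesis applies there. ∎

For a nonempty tuple $t$ of terms, let $R(t)$ be obtained by substituting its entries into the representative terms in $|t|$ letters. With fresh bound variables, define

$$\begin{aligned}
\mathrm{Base}_k(t)&:=\forall X\bigvee_{\beta\in R(t)}X\equiv_k\beta,\\
G_0(t)&:=\mathrm{Base}_0(t),\\
G_{k+1}(t)&:=\mathrm{Base}_{k+1}(t)\wedge\bigwedge_i\bigwedge_u\big(A_iH_k(u)\Rightarrow K_iH_k(u)\big),\\
H_k(u)&:=\bigvee_l\exists Z_1\cdots\exists Z_l\,G_k(u,Z_1,\dots,Z_l).
\end{aligned}$$

All tuples have length at most $m$. In the third line, $u$ ranges over the subtuples of $t$, including the empty one. In the fourth, $l\ge0$ ranges over the values with $1\le|u|+l\le m$. The symbols of $H_k(u)$ are exactly those of $u$.

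**Lemma 7.3.** *For every $k$ and every tuple $S$ of distinct members of $\mathcal P$, the sentence $H_k(S)$ is provable.*

*Proof.* Use induction on $k$. Let $L\supseteq S$ be a nonempty subset of $\mathcal P$, listed with $S$ first. Form $\varepsilon_L$ from $\theta_L=\bigvee_{\beta\in R(L)}X\equiv_k\beta$. Each $\theta_L[X/\beta]$ with $\beta\in R(L)$ is generically valid, so $\varepsilon_L$ is equivalent to $\mathrm{Base}_k(L)$ in all models.

Let $\nu_1,\dots,\nu_p$ be the other conjuncts of $G_k(L)$; there are none if $k=0$. They are provable by the induction hypothesis and Gen$_K$. The sentence
$$\nu_1\Rightarrow(\cdots\Rightarrow(\nu_p\Rightarrow(\varepsilon_L\Rightarrow H_k(S))))$$
is generically valid, since the members of $L\setminus S$ witness the quantifiers of $H_k(S)$. It is thus provable by Proposition 7.1. Every predicate in a $\nu_j$ occurs in $\varepsilon_L$, so MP gives $\varepsilon_L\Rightarrow H_k(S)$. This holds for each $L$, and Fin$_X$ gives $H_k(S)$. ∎

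**Lemma 7.4.** *Let $M$ be a model over $\mathcal P'\supseteq\mathcal P$, with all concepts in every language. Let $S$ be a tuple of distinct members of $\mathcal P$, and suppose that $H_k(S)$ is true at $\omega_0$. Then some state of a model over $\mathcal P$ agrees with $\omega_0$ on all sentences of depth at most $k$ with predicates in $S$.*

*Proof.* We build a tree. Each node $w$ has a state $\omega(w)$ of $M$, a level $\ell(w)\le k$, a nonempty tuple $L_w$ of distinct members of $\mathcal P$, and a map $f_w:L_w\to B(\mathcal P'_{\omega(w)})$. We maintain the invariant that $G_{\ell(w)}(f_w(L_w))$ is true at $\omega(w)$.

The root has state $\omega_0$ and level $k$. Its map is the identity on $S$, and sends distinct members of $\mathcal P\setminus S$ to the witnesses for $H_k(S)$. There are enough such members because $|S|+l\le m$.

Let $w$ have level $\ell>0$, and write $\omega=\omega(w)$ and $f=f_w$. Let $i$ be any agent for whom $w$ is not itself an $i$-child. Let $J$ be the subtuple of those $P\in L_w$ such that $i$ is aware of $f(P)$ at $\omega$. By the invariant, $H_{\ell-1}(f(J))$ is true at every $\omega'\in\mathcal K_i(\omega)$. For each such $\omega'$, choose witnesses $\alpha_1,\dots,\alpha_l$ that make $G_{\ell-1}(f(J),\alpha_1,\dots,\alpha_l)$ true there.

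We claim that witnesses of which $i$ is aware can be deleted. If $\alpha$ is one, then it is also a term at $\omega$. So $\mathrm{Base}_\ell$ gives $\beta\in B(L_w)$ such that $\alpha\equiv_\ell f(\beta)$ holds at $\omega$. Then $i$ is aware of $f(\beta)$, so $\beta\in B(J)$, and in particular $J$ is nonempty. Moreover, $\alpha\equiv_{\ell-1}f(\beta)$ holds at $\omega'$. By Lemma 7.2, we can replace $\alpha$ by $f(\beta)$ in each disjunct of $\mathrm{Base}_{\ell-1}$, so this condition survives the deletion. The other conjuncts of $G_{\ell-1}$ are inherited by subtuples. This proves the claim.

Give $w$ an $i$-child with state $\omega'$ and level $\ell-1$. Its map agrees with $f$ on $J$, and sends distinct members of $\mathcal P\setminus J$ to the remaining witnesses. The invariant is preserved.

The nodes are the states of the new model. The cell of $i$ at an $i$-child consists of its parent and all $i$-children of that parent. At any other node, it consists of the node and its $i$-children, if any. The language at $w$ is $L_w\cup\mathcal C$.

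A predicate $P\in L_w$ has the extension of $f_w(P)$ at $\omega(w)$, and an agent is aware of $P$ iff she is aware of $f_w(P)$ there. Awareness of concepts is copied from $\omega(w)$. By $\mathrm{Base}_{\ell(w)}$, each concept can be given a definition in $B(L_w)$ with the same extension as at $\omega(w)$. Because of the deletions, agent $i$ is aware of exactly the predicates $J$ throughout the cell just constructed. So this is a model over $\mathcal P$.

Let $\chi$ have depth at most $\ell(w)$ and predicates in $L_w$. We show by structural induction that $\chi$ is true at $w$ iff $f_w(\chi)$ is true at $\omega(w)$. Atoms, connectives, $\forall x$, and $A_i$ are immediate. For $\forall X$, the condition $\mathrm{Base}_{\ell(w)}$ and Lemma 7.2 show that it suffices in $M$ to test the terms $f_w(\beta)$ with $\beta\in B(L_w)$.

For $K_i\theta$, both sides are false unless $i$ is aware of $\theta$ at $w$, so suppose that she is. Here $\ell(w)\ge1$. The nodes of her cell have level at least $\ell(w)-1$, their maps agree on $\mathrm{pr}(\theta)$, and their states are exactly the members of $\mathcal K_i(\omega(w))$. The induction hypothesis gives the result. Applying it at the root proves the lemma. ∎

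**Proof of Theorem 4.1.** Only completeness for finite $\mathcal P$ remains. Let $\varphi$ be valid and of depth $k$, and let $S$ list $\mathrm{pr}(\varphi)$. By Lemma 7.4, $H_k(S)\Rightarrow\varphi$ is generically valid, and so it is provable by Proposition 7.1. By Lemma 7.3, $H_k(S)$ is provable. Since $\mathrm{pr}(H_k(S))=\mathrm{pr}(\varphi)$, MP gives $\varphi$. ∎

## 8 More on complexity

We now prove Theorem 4.2. Write $\forall^aY\theta$ for $\forall Y(A_1Y\Rightarrow\theta)$, and $\exists^a$ for its dual. Put
$$\mathrm{One}(\chi):=\Diamond_1\chi\wedge\forall^aY\big(K_1(\chi\Rightarrow Y(d_0))\vee K_1(\chi\Rightarrow\neg Y(d_0))\big).$$
In the models constructed below, unless we say otherwise, all states have the same language, all agents are aware of all of it, and unspecified cells are singletons.

### 8.1 Parts (a) and (b)

**Part (a).** With one agent, only the current cell matters. States in it with the same language and the same extensions can be identified. This leaves a fixed finite list of models. In each, a sentence can be evaluated recursively in polynomial space, with predicate quantifiers ranging over representatives.

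For hardness, translate a quantified Boolean formula by replacing its variables by atoms $X(d_0)$. At every state, such an atom can be given either truth value. So the translation is valid iff the formula is true.

**Part (b), upper bound.** Let $\varphi$ have depth $k$ and be true at $\omega_0$, and discard the concepts not in $\varphi$. Let $S$ be the set of sentences obtained from subformulas of $\varphi$ by substituting names and members of $R(\mathcal P)$ for free variables. Then $|S|\le2^{O(|\varphi|)}$.

Build the tree of Lemma 7.4 with $L_w=\mathcal P_{\omega(w)}$ and $f_w$ the identity, but with fewer children. For each sentence of $S$ that is defined and false somewhere in $\mathcal K_i(\omega(w))$, keep just one $i$-child whose state falsifies it. The same induction shows that $w$ and $\omega(w)$ agree on the sentences of $S$ of depth at most $\ell(w)$. In the case of $K_i\theta$, the selected children supply any counterexample that is needed.

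The tree has at most $(n|S|+1)^k$ nodes. We can guess a model of this size and evaluate all of $S$ in it in exponential time. Thus satisfiability is in NEXPTIME.

**Part (b), lower bound.** The following problem is NEXPTIME-complete (Babai, Fortnow, and Lund 1991). We are given a propositional formula $\Theta(\bar z,\bar y^1,\bar y^2,\bar y^3,t_1,t_2,t_3)$, where each $\bar y^r$ has length $s$. We ask whether some $g:\{0,1\}^s\to\{0,1\}$ makes $\Theta$ true for all $\bar z,\bar y^1,\bar y^2,\bar y^3$ when $t_r=g(\bar y^r)$.

Suppose that we have sentences $\delta_0,\dots,\delta_s$ of polynomial size whose truth values can be prescribed independently at the states of a cell of agent 1. Represent a bit by $K_1Y(d_0)$, which is constant on that cell. Represent $g(\bar y)$ by
$$\Diamond_1\Big(\delta_0\wedge\bigwedge_{j=1}^s\big(\delta_j\Leftrightarrow K_1Y_j(d_0)\big)\Big).$$
Make these substitutions in $\Theta$, quantify all variables universally, and conjoin $\forall XA_1X$ and each $A_1\delta_j$.

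In any model of the result, each bit takes both values, through the terms $P\vee\neg P$ and $P\wedge\neg P$. The displayed formula then defines a function $g$ that solves the instance. Conversely, given a solution $g$, take a cell with one state for each $\bar y$, at which $\delta_1,\dots,\delta_s$ spell $\bar y$ and $\delta_0$ has value $g(\bar y)$.

It remains to find the $\delta_j$. If $\mathcal C$ is infinite, let $\delta_j=C_j(d_0)$, and define $C_j$ at each state as $P\vee\neg P$ or $P\wedge\neg P$. If $n\ge2$, write $p=P(d_0)$ and put
$$\eta_0=\neg p\wedge K_1\neg p,\qquad\eta_{j+1}=\neg p\wedge\Diamond_1(p\wedge\Diamond_2\eta_j),\qquad\delta_j=\Diamond_2\eta_j.$$

Make $p$ true throughout the given cell. To make $\delta_j$ true at one of its states $h$, add a new chain $a_j,b_j,a_{j-1},\dots,b_1,a_0$, with $p$ true exactly at the $b_r$. Put $a_j$ in agent 2's cell of $h$. For $1\le r\le j$, make $\{a_r,b_r\}$ a cell of agent 1 and $\{b_r,a_{r-1}\}$ a cell of agent 2. By induction, $\eta_l$ is true exactly at the states $a_l$ of the chains. So $\delta_j$ is true at $h$ iff a chain starting with $a_j$ was attached there.

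### 8.2 Part (c)

Write $X$ for the atom $X(d_0)$, and omit the agent's index.

**Upper bound.** Rabin (1969, Section 2) interprets in S2S the first-order theory of the lattice of $F_\sigma$ subsets of Cantor space $2^{\mathbb N}$, with the closed sets distinguished. His automata construction decides S2S in Tower time. Points and clopen sets are definable in this lattice, so it suffices to give an elementary reduction to its theory.

The proof of Proposition 7.1 shows that validity is unchanged when predicates are replaced by universally quantified variables. So it suffices to decide satisfiability for a sentence $\varphi$ without predicates. We may assume that the model is a single cell. We may also assume that it is countable: keep the given state and, for each sentence that is defined and false somewhere, one state where it is false. By structural induction, this preserves truth.

Guess which concepts of $\varphi$ the agent is aware of, and whether she is aware of any predicate. Call a state *marked* if its language has a predicate of which she is unaware. The *label* of a state records whether it is marked and the truth values of the concepts of $\varphi$. Its *point* in $2^{\mathbb N}$ lists the truth values of the predicates of which she is aware, padded with zeros if necessary.

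For each label $\lambda$, let $W_\lambda$ be the set of points of states with that label. This set is countable, and so it is $F_\sigma$. If the agent is aware of some predicate, the terms of which she is aware define exactly the traces of clopen sets on $\bigcup_\lambda W_\lambda$. A term of which she is unaware matters only through its current truth value, since any formula $K\theta$ containing it is false. Such terms exist exactly at marked states, and there they take both values.

We translate each subformula, given a current label, a point variable $z$, and a tag *aware*, *true*, or *false* for each free predicate variable.

- The atom $X$ becomes $z\in X$ if $X$ is tagged *aware*, and otherwise becomes its tag. Concept atoms are read from the label, and $A\theta$ is read from the tags and the guess.
- Connectives are preserved, and object quantifiers are dropped.
- $\forall X$ becomes a conjunction. If the agent is aware of some predicate, one conjunct quantifies over clopen sets $X$, with tag *aware*. If the label is marked, two further conjuncts use the tags *true* and *false*.
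- $K\theta$ becomes false if $A\theta$ does. Otherwise it says that, for each label $\lambda$ and each $z'\in W_\lambda$, the translation of $\theta$ holds at $\lambda$ and $z'$.

By structural induction, the translation preserves truth.

Conversely, take any sets $W_\lambda$, not all empty, with the unmarked ones empty if the guess is that the agent is aware of no predicate. They give a model whose states are the pairs $(\lambda,z)$ with $z\in W_\lambda$. Use predicates $P_0,P_1,\dots$ for the coordinates of $z$ if the agent is aware of predicates. Add one further predicate, of which she is unaware, at the marked states. Define each concept by a tautology or a contradiction, as the label requires. The translation preserves truth in this model too.

Hence $\varphi$ is satisfiable iff, for some guess, there are such $F_\sigma$ sets and a label $\lambda$ with the translation of $\varphi$ true at a point of $W_\lambda$. This lattice sentence has elementary size.

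**Lower bound.** Let $T_0$ be a singleton, and let $T_{j+1}$ be the power set of $T_j$. Deciding the truth of a sentence with variables typed over the $T_j$ and atoms $x^j\in y^{j+1}$ is Tower-hard (Statman 1979; Mairson 1992; see Schmitz 2016). The usual formulation starts with two truth values, which are the two definable elements of $T_1$.

Let $\sigma$ be such a sentence, with types at most $k$. Define

$$\begin{aligned}
\rho_0&:=\top,\qquad\rho_{j+1}:=\forall^aX\big(X\Rightarrow\exists^aY(Y\wedge\Diamond(X\wedge\neg Y\wedge\rho_j))\big),\\
\lambda_j&:=\exists X\neg AX\wedge\rho_j\wedge\neg\rho_{j+1},\\
N_j(X)&:=AX\wedge\mathrm{One}(X\wedge\lambda_j).
\end{aligned}$$

Call a term satisfying $N_j$ a *$j$-name*. Next define

$$\begin{aligned}
X=_0X'&:=\top,\\
X\in_jY&:=\forall^aZ\Big(\Diamond(Y\wedge\lambda_{j+1}\wedge Z)\Rightarrow\exists X'\big(N_j(X')\wedge X'=_jX\wedge\Diamond(X'\wedge\lambda_j\wedge Z)\big)\Big),\\
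Y=_{j+1}Y'&:=\forall X\big(N_j(X)\Rightarrow(X\in_jY\Leftrightarrow X\in_jY')\big).
\end{aligned}$$

Let $\mathrm{Full}_k$ say that there is a $0$-name and that, for each $j<k$:

- some $(j+1)$-name has no $\in_j$-members among the $j$-names;
- for every $(j+1)$-name $Y$ and $j$-name $X$, some $(j+1)$-name has as its members exactly the members of $Y$ and the $j$-names $=_j$-equivalent to $X$.

At any state, each $=_j$ is an equivalence relation on $j$-names. By its definition, $\in_j$ respects $=_j$ on the left and $=_{j+1}$ on the right. If $\mathrm{Full}_k$ holds, induction on $j$ identifies the $j$-names modulo $=_j$ with $T_j$, and $\in_j$ with membership. Indeed, a $(j+1)$-name is determined up to $=_{j+1}$ by its members, and every subset of the finite set $T_j$ occurs.

Let $\sigma^*$ be $\sigma$ with variables of type $j$ ranging over $j$-names and with $\in_j$ for membership. At any state satisfying $\mathrm{Full}_k$, the sentence $\sigma^*$ is true iff $\sigma$ is. The formulas have elementary size. So it remains only to show that $\mathrm{Full}_k$ is satisfiable, for then $\sigma$ is true iff $\mathrm{Full}_k\Rightarrow\sigma^*$ is valid.

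Build a countable forest whose nodes have levels $0,\dots,k$. A node of level $j$ is either unmarked, or marked and given a value in $T_j$. There is one marked root of level $k$ for each value in $T_k$. Nodes of level $0$ are leaves. Each node of level $j+1$ has infinitely many unmarked children of level $j$. If it is marked with value $t$, it also has infinitely many marked children of level $j$ with value $s$, for each $s\in t$. Every value occurs, by downward induction, since $T_j\in T_{j+1}$.

The nodes form one cell. For each node $w$, the agent is aware of a predicate $P_w$ that is true exactly at $w$ and its descendants. One further predicate, of which she is unaware, is in the language exactly at the marked nodes.

The predicates $P_w$ separate the nodes. A term built from them that is true at a node is true at all but finitely many of its children. It follows by induction that $\rho_j$ is true exactly at the nodes of level at least $j$; for the failure at a node $w$ of lower level, take $X=P_w$. Hence $\lambda_j$ is true exactly at the marked nodes of level $j$. A $j$-name is thus a term, of which the agent is aware, that is true at exactly one such node. Each such node $w$ has the name $P_w$.

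We show by induction that $=_j$ is equality of values and $\in_j$ is membership of values. Assume the claim for $=_j$, and let $Y$ name the node $w$. If the value of $X$ belongs to the value of $w$, then every $Z$ true at $w$ is true at a marked child with the value of $X$. So $X\in_jY$. For the converse, take $Z=P_w$, which is true at a node of level $j$ only if that node is a child of $w$. Since all values occur, the claim for $=_{j+1}$ follows. Thus $\mathrm{Full}_k$ is true in this model.

### 8.3 Part (d)

Validity is r.e. by Theorem 4.1. For hardness, we use the fact that the equality-free first-order theory of a symmetric irreflexive relation is r.e.-complete (Rybakov 2022). Taking complements, the same holds for a symmetric reflexive relation $H$. So let $\sigma$ be an equality-free sentence that includes the symmetry and reflexivity of $H$ as conjuncts. We translate it as follows.

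1. If $\mathcal O$ is infinite, use object variables, and replace $H(x,y)$ by $\Diamond_1(P(x)\wedge P(y))$.
2. If $\mathcal P$ is infinite and there is a name $d_1\neq d_0$, use predicate variables restricted to $\mathrm{One}(X(d_0))$, and replace $H(X,Y)$ by $\Diamond_1(X(d_0)\wedge Y(d_1))$.
3. If $\mathcal P$ is infinite and $n\ge2$, use the same variables, and replace $H(X,Y)$ by $\Diamond_1(X(d_0)\wedge\Diamond_2Y(d_0))$.

In cases 2 and 3, we also conjoin $\exists X\,\mathrm{One}(X(d_0))$. These three cases cover part (d).

If the translation is true at a state, then the domain and the relation that it defines at that state form a model of $\sigma$. Conversely, if $\sigma$ is satisfiable, it has a countably infinite model $(U,H)$, since it is equality-free. Take the pairs $(u,v)\in H$ as states.

In case 1, identify $U$ with $\mathcal O$. Let the states form one cell of agent 1, and give $P$ the extension $\{u,v\}$ at $(u,v)$. By reflexivity and symmetry, $\Diamond_1(P(x)\wedge P(y))$ defines $H$.

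In cases 2 and 3, use a predicate $P_w$ for each $w\in U$. For a term $\beta$, let $[\beta]$ be the set of $w$ such that $\beta$ is true when $P_w$ is the only true letter.

In case 2, the states form one cell of agent 1. At $(u,v)$, only $P_u$ is true of $d_0$, and only $P_v$ is true of $d_1$.

In case 3, the states $(u,u)$ form one cell of agent 1, and the cells of agent 2 group the states by first coordinate. At $(u,v)$, only $P_v$ is true of $d_0$.

In both cases, evaluate at a state $(u,u)$. By reflexivity, $\mathrm{One}(\beta(d_0))$ holds iff $[\beta]$ is a singleton, and every singleton occurs. If $[\beta]=\{w\}$ and $[\beta']=\{w'\}$, then the formula that replaces $H(\beta,\beta')$ holds iff $(w,w')\in H$. So the translation of $\sigma$ is true. This completes the proof of Theorem 4.2. ∎
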